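# Coded Caching with Offline Users to within a Factor of 5/3

Claude

*Autonomous unpublished manuscript*

**Abstract.** In hotplug coded caching, $K$ users fill caches of size $M$ from a library of $N$ files, and only $A$ of them are active during delivery. The optimal worst-case load has been known to within a factor of 2.00884, which is also the best known guarantee for the classical model $K=A$. This paper reduces the factor to $5/3$ for all parameters, with no restriction on the code. The proof combines a new converse bound with a scheme that exchanges the roles of caches and transmissions. In large systems the factor becomes $3/2+o(1)$, with or without demand privacy. For linear codes and a growing library, the gap closes at every corner point of the Maddah-Ali–Niesen tradeoff.

**Index Terms:** Coded caching with offline users; converse bounds; multiplicative gap; linear codes.

## I. Introduction

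Coded caching [2] uses content stored at the users so that one transmission can serve several demands. The scheme of Maddah-Ali and Niesen (MAN), with the delivery of Yu, Maddah-Ali and Avestimehr (YMA), is optimal under uncoded placement [3], [5]. Coded placement can do better for small caches [8], [9].

For unrestricted codes the tradeoff is known only approximately. The multiplicative gap was 12 in [2], and was lowered to 4 in [6], to 2.315 in [7], and to 2.00884 in [4]. For large libraries, [4] gives a factor of 2, and asymptotic optimality for at most five users. Under linear coding, the case of three users and three files was solved in [12].

Ma and Tuninetti [1] studied the hotplug model, in which the active users are unknown at placement time. They extended the factor 2.00884 to this model and asked whether the optimal load depends on $K$. Tuninetti later solved the case of uncoded placement [10] and showed that the YMA tradeoff for $A$ users is achievable for every $K$ [11]. The general guarantee in both papers is still 2.00884.

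**This paper improves that guarantee, for the hotplug and the classical model alike.**

### A. Contributions

1. A *transposed* scheme achieves load $N/(M+1)$ for any number of users, even with demand privacy against colluding users (Theorem 1).
2. A new converse gives about $\frac23 N/M$ in large systems, where the bounds of [4] give about $\frac12 N/M$ (Theorem 2).
3. The optimal load is determined to within a factor of $5/3$ for all $(A,K,N,M)$ (Theorem 3).
4. As $N\to\infty$, no linear code improves on the MAN corner points, even by coding across files (Theorem 4).

We do not prove the last statement for nonlinear codes, and we do not settle whether the exact optimum depends on $K$.

### B. Paper Outline

Section II gives the model and Section III the known results that we use. Section IV states the main results, Section V illustrates them, and Section VI concludes. The proofs are in the appendices.

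### C. Notation Convention

We write $[n]=\{1,\dots,n\}$, $x^+=\max(x,0)$ and $Z_{\mathcal S}=(Z_k:k\in\mathcal S)$. Throughout,

$$\mu=\frac MN,\qquad t=A\mu,\qquad \omega=\frac AN,\qquad y=\frac N{M+1},\qquad \nu=\frac Ay=t+\omega .$$

## II. Problem Formulation

We use the model of [1]. The files $F_1,\dots,F_N$ are independent and uniform, each of $B$ symbols over a finite field. Entropies are normalized by the file size, and overheads that do not grow with $B$ are ignored.

User $k\in[K]$ stores a function $Z_k$ of the files, with $H(Z_k)\le M$. A set $\mathcal I$ of $A$ users then becomes active, with demands $d=(d_k)_{k\in\mathcal I}$. The server sends a function $X_d$ of the files such that

$$H(X_d)\le R,\qquad H(F_{d_k}\mid Z_k,X_d)=0\quad\text{for all }k\in\mathcal I. \tag{1}$$

Let $R^\star_K(M)$ be the infimum of the loads $R$ achievable for all $\mathcal I$ and $d$. The classical optimum is $R^\star_A$. Fixing the active set shows that $R^\star_A\le R^\star_K$.

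In the private model, each user also shares independent randomness with the server, and the demands are independent. Every $\mathcal B\subseteq\mathcal I$ must satisfy $I(d_{\mathcal I\setminus\mathcal B};X,d_{\mathcal B},Z_{\mathcal B}\mid \mathcal I,F_{[N]})=0$. The optimal private load $R^\star_{\rm p}$ is at least $R^\star_K$.

A scheme is *linear* if all caches and transmissions are linear functions of the library.

## III. Known Results

### A. Achievability

Let $R^{\rm YMA}(M)$ be the lower convex envelope of the points

$$\left(\frac{Ni}{A},\ \frac{\binom A{i+1}-\binom{A-\min(A,N)}{i+1}}{\binom Ai}\right),\qquad i=0,\dots,A .$$

**Lemma 1** ([3], [11]). *For every $K\ge A$, the load $R^{\rm YMA}(M)$ is achievable by a linear scheme.*

We use two upper bounds on this curve. The first follows from the comparison with decentralized caching in [4], and the second is the MAN envelope:

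$$R^{\rm YMA}\le \frac1\mu-1, \tag{2}$$

$$R^{\rm YMA}\le \frac{2A-n+1}{n+1}-\frac{A(A+1)}{n(n+1)}\,\mu\qquad\text{if } n\in[A],\ n-1\le t\le n. \tag{3}$$

### B. Converse Bounds

**Lemma 2.** *The classical optimum $R=R^\star_A(M)$ satisfies the following.*

*(a)* [2] *$R\ge 1-\mu$. If $A\ge N$, then $R\ge N(1-M)$.*

*(b)* [4, Theorem 2] *For every $s\in[\min(A,N)]$ and $\beta\in[0,1]$ there is an $\ell\in[s]$ with*

$$R\ge s-1+\beta-\frac{s(s-1)+2\beta s-\ell(\ell-1)}{2(N-\ell+1)}\,M .$$

*(c)* [4, Theorem 4, applied to $2n-1$ users] *Suppose $n\ge2$ and $A\ge 2n-1$. If $n=2\le N$, or $n=3$ and $N\ge5$, or $n=N$, then*

$$R\ge L_n:=3-4\mu-\frac{4-6\mu}{n+1}.$$

*(d)* [2], [14] *If $A\le2$ or $N=1$, then $R=R^{\rm YMA}$, except when $A=N=2$. In that case $R=\max\{2-2M,\frac32-M,1-\frac M2\}\ge\frac45R^{\rm YMA}$.*

## IV. Main Results

**Theorem 1 (Transposed scheme).** *For all $K\ge A$, we have $R^\star_K(M)\le R^\star_{\rm p}(M)\le N/(M+1)$.*

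**Remark 1 (Sketch of achievability).** Create a virtual MAN user for each demand vector. A real user stores a MAN *transmission*, and the server broadcasts a MAN *cache*. Virtual users and one-time-padded demands are standard in private caching [13], but we know of no earlier use of this exchange of roles. For fixed $M>0$ and $A\gg N\gg1$, the load is below the YMA load, which is about $N(1-e^{-M})/M$. The proof is in Appendix A.

For $y\ge2$, define

$$\varphi=\frac{2y-1}{3},\qquad g=1+\frac1{\sqrt\varphi},\qquad D_1=1-\frac1N,\qquad D_\alpha=1+\frac1{N^2}+\frac{(\alpha-2)(y+1)}{2N}\quad(\alpha\ge2).$$

**Theorem 2 (New converse).** *Let $y\ge2$ and let $\alpha$ be a positive integer. Suppose that either*

- *$\alpha=1$ and $A\ge gN$, or*
- *$2\le\alpha\le4M+2$ and $\nu\ge\frac76+\frac{gM}{\alpha}$.*

*Then $R^\star_A(M)\ge\varphi/D_\alpha$.*

**Remark 2 (Sketch of the converse).** We track the entropy of the library given $j$ caches and $f$ files. If it falls quickly with $f$, the acyclic argument behind Lemma 2(b) forces a large load. If it falls slowly, a staircase of demands like the one behind Lemma 2(c) does so. Both arguments come from [4]. The new step is to run the staircase conditionally on other users' caches and to couple the two arguments at every $j$. The proof is in Appendix B.

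**Theorem 3 (Optimality guarantees).** *Let $U=\min\{R^{\rm YMA}(M),\,N/(M+1)\}$.*

1. *For all $K\ge A$, all $N$ and all $M\in[0,N]$,*
$$\tfrac35\,U\le R^\star_A(M)\le R^\star_K(M)\le U .$$
2. *If $y\to\infty$ and $\nu\to\infty$, then $(\frac23-o(1))\,y\le R^\star_K\le R^\star_{\rm p}\le y$.*

In particular, offline users increase the optimal load by a factor of at most $5/3$. The proof is in Appendix C.

**Theorem 4 (Linear codes).** *For every $A$ and $\delta>0$ there is an $N_0$ such that every linear scheme with $N\ge N_0$ files, over any finite field and with any file size, satisfies*

$$R\ge\frac{A-t}{t+1}-\delta .$$

*Hence, for integer $t$ and every $K\ge A$, the optimal linear load tends to $(A-t)/(t+1)$ as $N\to\infty$.*

**Remark 3.** Theorem 4 answers the question of [1] asymptotically, for linear codes at the corner points. Its proof, in Appendix D, uses a Harder–Narasimhan filtration [15] and an energy argument of the kind used in regularity lemmas.

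## V. Examples and Numerical Evaluations

**The transposed scheme.** Take two users and two files, each split into four parts $a_1,\dots,a_4$ and $b_1,\dots,b_4$. Number the demand pairs $(a,a),(a,b),(b,a),(b,b)$ from 1 to 4. The users store

$$Z_1=a_1+a_2+b_3+b_4,\qquad Z_2=a_1+b_2+a_3+b_4 .$$

For demand pair $\ell$, the server sends every part except $a_\ell$ and $b_\ell$. Each user recovers its missing part from its cache, so $(M,R)=(1/4,3/2)$ is achievable.

**The bounds.** The table compares the old and new bounds for two systems.

| $(A,N,M)$ | [4, Theorem 2] | Theorem 2 | Theorem 1 | YMA |
|---|---|---|---|---|
| $(1000,1000,30)$ | 16.17 | 21.17 | 32.26 | 31.29 |
| $(A\to\infty,100,4)$ | 11.88 | 13.13 | 20.00 | 23.60 |

## VI. Conclusion

The optimal load, with or without offline users, is now known to within a factor of $5/3$. The natural next goal is a factor of one for large libraries. We proved this at the corner points for linear codes. That proof intersects subspaces, an operation with no general counterpart for random variables, and the nonlinear case remains open.

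## Appendix A: Proof of Theorem 1

The case $M=0$ is trivial, so let $M>0$. Index the files by $\mathbb Z_N$. Take $\Lambda\ge N^K$ and a surjection $q:[\Lambda]\to\mathbb Z_N^K$, and put $r=\lfloor(\Lambda+1)/(M+1)\rfloor$.

*Placement.* Split each file into equal parts $F_{n,\mathcal T}$, one for each $r$-subset $\mathcal T$ of $[\Lambda]$. User $k$ has a uniform key $\theta_k\in\mathbb Z_N$. It stores $\theta_k$ and

$$\sum_{\ell\in\mathcal S}F_{q_k(\ell)+\theta_k,\ \mathcal S\setminus\{\ell\}}\qquad\text{for all }\mathcal S\subseteq[\Lambda]\text{ with }|\mathcal S|=r+1 .$$

The memory used is $(\Lambda-r)/(r+1)\le M$.

*Delivery.* The server finds the smallest $\ell$ with $q_k(\ell)=d_k-\theta_k$ for $k\in\mathcal I$ and $q_k(\ell)=0$ otherwise. It sends $\ell$ and every $F_{n,\mathcal T}$ with $\ell\in\mathcal T$. The load is $Nr/\Lambda\le(1+1/\Lambda)\,y$, which tends to $y$ as $\Lambda\to\infty$.

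*Correctness.* Let $\ell\notin\mathcal T$. In the sum stored for $\mathcal S=\mathcal T\cup\{\ell\}$, every term except $F_{d_k,\mathcal T}$ has been sent. So user $k$ recovers all its missing parts.

*Privacy.* Given the files and $\mathcal I$, the view of a coalition $\mathcal B$ is a function of $d_{\mathcal B}$, $\theta_{\mathcal B}$ and $(d_k-\theta_k)_{k\in\mathcal I\setminus\mathcal B}$. These variables are jointly independent of $d_{\mathcal I\setminus\mathcal B}$. ∎

## Appendix B: Proof of Theorem 2

### A. Symmetrization

Fix a classical scheme with $A$ users and load $R$. Replace $H$ by its average over all relabelings of the users and files. The average obeys all Shannon inequalities and the constraints of Section II. In addition, $H(Z_{\mathcal S},F_{\mathcal T})$ now depends only on $|\mathcal S|$ and $|\mathcal T|$. Define

$$v(j,f)=H(F_{[N]}\mid Z_{[j]},F_{[f]}),\qquad p_j=v(j,j-1)-v(j,j),\qquad x_j=R-\sum_{i\le j}p_i ,$$

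with $v(j,f)=0$ for $f\ge N$. The differences $v(j,f)-v(j,f+1)$ are nonnegative and nonincreasing in $f$. Also,

$$v(j,j)\ge a_j:=N-j(M+1)=(M+1)(y-j).$$

### B. Two Entropy Inequalities

**Lemma 3.** *If $j$ users $\mathcal S$ demand $j$ distinct files $\mathcal T$, then $H(X_d\mid Z_{\mathcal S},F_{\mathcal T})\le x_j$. In particular, $x_j\ge0$.*

*Proof.* Relabel so that user $i\le j$ demands $F_i$. By (1),

$$H(X_d\mid Z_{[i-1]},F_{[i-1]})\ge H(X_d,F_i\mid Z_{[i]},F_{[i-1]})=p_i+H(X_d\mid Z_{[i]},F_{[i]}).$$

Sum over $i\le j$. ∎

**Lemma 4.** *Let $1\le j<N$, $m=\lceil(N-j)/\alpha\rceil$ and $r\ge0$, with $j-1+m+r\le A$. Then*

$$\sum_{b\ge0}\big[v(j-1,j+b\alpha)-v(j,j+b\alpha)\big]\ge\sum_{s=1}^r\big[v(j,j)-s\alpha x_j\big].$$

*Proof.* Put $C=(Z_{[j-1]},F_{[j]})$. Divide $F_{j+1},\dots,F_N$ into blocks $B_1,\dots,B_m$ of $\alpha$ files, the last possibly shorter. Let $B_b$ be empty for every other $b$. Choose $m+r$ users outside $[j-1]$ and denote their caches by $Z'_k$, for $k=1-r,\dots,m$.

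For each $s\in[r]$ and $i\in[\alpha]$, form the following demand vector:

- User $l\in[j-1]$ asks for $F_l$.
- The owner of $Z'_k$ asks for the $i$-th file of $B_{k+s-1}$, if that file exists.
- Every other user asks for $F_j$.

Let $X^{(s)}$ collect the $\alpha$ transmissions with index $s$, and let $T_s=(X^{(1)},\dots,X^{(s)})$. Then $B_{k+s-1}$ is a function of $(Z'_k,X^{(s)})$.

Expand $I(Z'_k;X^{(1)},B_k,X^{(2)},B_{k+1},\dots,X^{(r)},B_{k+r-1}\mid C,B_{<k})$ by the chain rule. Keep the block terms and, when $k\le0$, the terms of the first $1-k$ transmissions $X^{(s)}$. This gives

$$H(Z'_k\mid C,B_{<k})\ge \mathbf 1_{\{k\le0\}}\,I(Z'_k;T_{1-k}\mid C)+\sum_{s=1}^r H(B_{k+s-1}\mid C,T_s,B_{<k+s-1}).$$

Now sum over $k$. For each $s$, the block terms add up to $H(F_{[N]}\mid C,T_s)=v(j-1,j)-H(T_s\mid C)$. Therefore

$$\sum_k H(Z'_k\mid C,B_{<k})\ge\sum_{s=1}^r\big[v(j-1,j)-H(T_s\mid C,Z'_{1-s})\big].$$

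The owner of $Z'_{1-s}$ asks for $F_j$ in every transmission of $T_s$. So Lemma 3 gives $H(T_s\mid C,Z'_{1-s})\le s\alpha x_j$.

On the left, each of the $r$ terms with $k\le0$ equals $v(j-1,j)-v(j,j)$. The terms with $k\ge1$ form the left side of the lemma. Rearranging completes the proof. ∎

### C. A Recursion

Put $J=\lfloor y\rfloor-1\ge1$ and $\eta=ND_\alpha/\sqrt\varphi$. The identity $(y+4)^2(2y-1)-27y^2=2(y-2)^3$ gives

$$\frac{y}{\sqrt\varphi}\le\frac{y+4}{3}. \tag{4}$$

We first check that there are enough users, by showing

$$A\ge y-\tfrac32+\frac{N-y+\eta}{\alpha}. \tag{5}$$

For $\alpha=1$, this follows from $A\ge gN$. For $\alpha\ge2$, we have $ND_\alpha\le N-y+\alpha(y+1)/2$, and (4) gives $(y+1)/(2\sqrt\varphi)\le(y+7)/6$. The right side of (5) is then at most $y(\frac76+gM/\alpha)\le A$.

For $1\le j\le J$, the integer $j-1+\lceil(N-j)/\alpha\rceil+\lceil\eta/\alpha-\frac12\rceil$ is less than

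$$j+\tfrac12+\frac{N-j-1+\eta}{\alpha}\le A+1 .$$

So Lemma 4 applies for every $r\le\lceil\eta/\alpha-\frac12\rceil$.

Define $V_j=\alpha\sum_{b\ge0}v(j,j+b\alpha)$. Since the differences of $v(j-1,\cdot)$ are nonincreasing,

$$V_{j-1}-\alpha\sum_{b\ge0}v(j-1,j+b\alpha)\ge v(j-1,j-1)\ge a_{j-1}.$$

Combining this with Lemma 4 gives the first inequality below. The second holds for every $r'\ge0$, because $v(j,j+b\alpha)\ge a_j-b\alpha p_j$:

$$V_{j-1}\ge V_j+a_{j-1}+\alpha\sum_{s=1}^r(a_j-s\alpha x_j),\qquad V_j\ge\alpha a_j+\alpha\sum_{s=1}^{r'}(a_j-s\alpha p_j). \tag{6}$$

For any $a,x,\sigma\ge0$, some integer $r$ with $0\le r\le\lceil\sigma/\alpha-\frac12\rceil$ satisfies

$$2\alpha\sum_{s=1}^r(a-s\alpha x)\ge2\sigma a-\sigma^2x-\alpha a. \tag{7}$$

To see this, write $\sigma_r=\alpha(r+\frac12)$. The left side of (7) equals $2\sigma_ra-(\sigma_r^2-\alpha^2/4)x-\alpha a$. If $\sigma\ge\alpha/2$, average two consecutive values $\sigma_r$ so that their mean is $\sigma$; their variance is at most $\alpha^2/4$. If $\sigma<\alpha/2$, take $r=0$.

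For $0\le j\le J$, set

$$Q_j=2V_j-\alpha a_j+(\alpha-2)^+\sum_{i=j}^{J-1}a_i ,$$

except that $Q_0=2V_0-2N$ when $\alpha=1$. By (6) and (7), for $1\le j\le J$, $0\le\sigma\le\eta$ and $\lambda\ge0$,

$$Q_{j-1}\ge Q_j+2\sigma a_j-\sigma^2x_j,\qquad Q_j\ge2\lambda a_j-\lambda^2p_j. \tag{8}$$

Next we show that $Q_0\le N^2D_\alpha$. For $\alpha=1$, we have $Q_0=N^2-N$. For $\alpha\ge2$, let $\rho=N\bmod\alpha$. Using $\alpha\le4M+2$ and $J\le y-1$,

$$2V_0-\alpha N=N^2+\rho(\alpha-\rho)\le N^2+1+(\alpha-2)(M+1),\qquad \sum_{i<J}a_i\le\frac{N(y+1)}2-(M+1).$$

Substituting these into the definition of $Q_0$ gives the claim.

Let $Y_j=\eta x_j+Q_j/\eta$. For $0<\tau\le1$, apply (8) with $\sigma=\eta\tau$ and $\lambda=\eta/\tau$. Since $x_{j-1}=x_j+p_j$, we obtain

$$Y_{j-1}\ge(1-\tau^2)Y_j+4\tau a_j. \tag{9}$$

### D. Solving the Recursion

Let $\Psi(w)=w\sqrt{(2w-1)/3}$. We prove $Y_j\ge2(M+1)\Psi(y-j)$ by downward induction on $j$.

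For $j=J-1$, put $w=y-j\in[2,3)$. Taking $\tau=1$ in (9) gives $Y_{J-1}\ge4(M+1)(w-1)$. This suffices, because

$$w^2(2w-1)-12(w-1)^2=(w-2)(2w^2-9w+6)\le0 .$$

For the inductive step, put $w=y-j\ge2$ and $\tau=w/\Psi(w)\le1$. Then (9) gives $Y_{j-1}\ge2(M+1)\big(\Psi(w)+w^2/\Psi(w)\big)$, and

$$\Big(\Psi(w)+\frac{w^2}{\Psi(w)}\Big)^2=\Psi(w)^2+2w^2+\frac{3w^2}{2w-1}\ge\Psi(w)^2+2w^2+\frac{4w+1}{3}=\Psi(w+1)^2 .$$

At $j=0$ we conclude that $\eta R+N^2D_\alpha/\eta\ge2N\sqrt\varphi$. By the choice of $\eta$, this is $R\ge\varphi/D_\alpha$. ∎

## Appendix C: Proof of Theorem 3

The upper bounds follow from Lemma 1 and Theorem 1. Write $R=R^\star_A(M)$.

### A. Part 2

For $y\ge2$ and $\nu>4$, choose

$$\alpha=\max\left\{2,\ \left\lceil\frac{gM}{\nu-7/6}\right\rceil\right\}. \tag{10}$$

Since $g\le2$, this $\alpha$ satisfies the hypotheses of Theorem 2. Moreover $D_\alpha\le1+N^{-2}+2/(\nu-7/6)$, which tends to 1. Hence $R\ge(\frac23-o(1))\,y$.

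### B. Part 1: Preliminaries

We must show that $R\ge0.6\,U$. By Lemma 2(d), we may assume $A\ge3$ and $N\ge2$.

If $A\ge N$ and $M\le5/8$, Lemma 2(a) gives $R\ge(1-M^2)y\ge0.6\,y$. We exclude this situation from now on.

For $n\ge5$ we have $(2n-t)(t+0.95)\le(2n+0.95)^2/4\le n(n+1)$. So (3) implies, for $t>4$,

$$U\le\frac{A+1}{t+0.95}-1=y-1+\frac{y(\omega-0.95)+1}{t+0.95}. \tag{11}$$

Below, whenever a linear function is compared with a convex one on an interval, it is enough to check the endpoints.

### C. Case 1: $\mu\ge3/7$

For $\mu\ge3/5$, we have $1-\mu\ge0.6(1/\mu-1)$. On $[3/7,3/5]$, we have $L_2=\frac53-2\mu\ge0.6(1/\mu-1)$. Now apply Lemma 2 and (2).

In all remaining cases, $\mu<3/7$.

### D. Case 2: $t\le4$, $\omega\le2$, and either $A\le32$ or $\omega\le8/5$

Lemma 2(b) implies that $R\ge u-bM$ whenever $0<u\le\min(A,N)$, $b>0$ and

$$\big((b-\tfrac12)^+\big)^2\le2bN-(u+\tfrac12)^2. \tag{12}$$

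Indeed, write $u=s-1+\beta$. Then $s(s-1)+2\beta s\le(u+\frac12)^2$. Also, for every $\ell\ge1$,

$$2b(N-\ell+1)+\ell(\ell-1)\ge2bN-\big((b-\tfrac12)^+\big)^2 .$$

Let $n=\max(1,\lceil t\rceil)$, so that $A>\frac73(n-1)$. Choose

$$u=0.6\,\frac{2A-n+1}{n+1},\qquad b=0.6\,\frac{A(A+1)}{Nn(n+1)} .$$

By (3), $u-bM\ge0.6\,U$, so it remains to verify (12).

When $n=1$, either $A<N$ or $M>5/8$, and hence $8N\ge5A+1$. For every $n$, we then have $u\le\min(A,N)$. The quantities in (12) are as follows.

| $n$ | Range of $A$ | Upper bound on $b-\frac12$ | $2bN-(u+\frac12)^2$ |
|---|---|---|---|
| 1 | $A\ge3$ | $0.48A-0.1$ | $0.24A^2-0.25$ |
| 2 | $A\ge3$ | $0.2A-0.3$ | $0.04A^2-0.04A-0.09$ |
| 3 | $A\ge5$ | $0.1A-0.4$ | $0.01A^2-0.02A-0.04$ |
| 4 | $8\le A\le32$ | $0.06A-0.44$ | $0.0024A^2-0.0072A-0.0196$ |
| 4 | $A>32$ | $0.048A-0.4$ | $0.0024A^2-0.0072A-0.0196$ |

In each row, the last column is at least the square of the third. In the fourth row the difference is concave in $A$ and positive at $A=8$ and $A=32$. In the other rows it is increasing and positive at the smallest $A$. Thus (12) holds.

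### E. Case 3: $y<2$

*Suppose $N\le3$.* Then $U\le\min\{2,1/(\mu+\frac13)\}$. Checking $\mu=0$, $1/6$ and $3/7$ shows that $L_2\ge0.6\,U$.

For $N\ge4$ we use the inequality

$$L_3=2-2.5\mu\ge0.6(1/\mu-1)\qquad\text{for }0.35\le\mu\le3/7. \tag{13}$$

*Suppose $N\ge4$ and $A\ge2N-1$.* Then $R\ge L_N\ge L_4\ge L_3$. For $\mu\ge0.35$, use (13). For $\mu\le0.35$, we have $L_4\ge1.22>0.6\,y$.

*Suppose $N\ge4$ and $A\le2N-2$.* If $t\le4$, then $A=y\nu<12$ and Case 2 applies. If $t>4$, then $A\ge10$ and $N\ge6$, so $R\ge L_3$. For $\mu\ge0.35$, use (13). For $\mu\le0.35$, (11) gives $0.6\,U<1<L_3$.

### F. Case 4: $y\ge2$ and $\omega\ge g$

We claim that $D_1U\le y-1/(y+1)$. If $M\le y$, this follows from $U\le y$ and $N\le y(y+1)$. If $M\ge y$, then by (2),

$$D_1U\le\Big(1-\frac1N\Big)\Big(\frac NM-1\Big)=y-1+\frac{y-1}{M}+\frac1{y(M+1)}\le y-\frac1{y+1}.$$

Theorem 2 with $\alpha=1$ now gives $R\ge0.6\,U$, because

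$$\varphi-0.6\Big(y-\frac1{y+1}\Big)=\frac{(y-2)^2}{15(y+1)}\ge0 .$$

### G. Case 5: $y\ge2$ and $\omega<g$

Here $\omega<2$. Suppose first that $t\le4$. If $A>32$, then $y>16/3$ and so $\omega<g<8/5$. Thus Case 2 applies for every $A$.

Now let $t>4$. Then $M>2$ and $N\ge7$, so $1+N^{-2}\le50/49$. Choose $\alpha$ by (10). By Theorem 2, it suffices to prove

$$D_\alpha U\le\frac{\varphi}{0.6}=\frac{10y-5}{9}. \tag{14}$$

*Suppose $\alpha=2$.* From (11), (4) and $\omega<g$, we get $U\le(320y-157)/297$. Multiplying by $50/49$ gives (14) for $y\ge2$.

*Suppose $\alpha\ge3$.* Then $\omega(\nu-\frac76)<gt/2\le t$, which forces $\omega<1.05$. Hence $\omega+0.05\le\nu/4$, and (11) gives

$$U\le\frac{\nu\,(y-3/4)}{t+0.95}.$$

Put $h=(1+1/y)/2$. We have $\alpha-2<gM/(\nu-\frac76)-1$, $M/(M+1)=t/\nu$ and $1/(M+1)=\omega/\nu$. Since $t>4$ and $\omega<7/6$, it follows that

$$\nu D_\alpha\le\frac{50}{49}\,(t+\Gamma),\qquad \Gamma=(1-h)\,\omega+\frac{4hg}{\omega+17/6}.$$

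By (4), $hg\le\frac23(1+1/y)^2\le\frac23+\frac5{3y}$. The expression $\Gamma$ is convex in $\omega$. Checking $\omega=0$ and $\omega=1.05$ gives $\Gamma\le1.25+1.75/y$. Therefore

$$D_\alpha U\le\frac{50}{49}\cdot\frac{5.25+1.75/y}{4.95}\,\Big(y-\frac34\Big)\le1.083\,y-0.45-\frac{0.27}{y}.$$

This proves (14), because $0.028\,y+0.27/y\ge2\sqrt{0.00756}>0.106$. ∎

## Appendix D: Proof of Theorem 4

Fix $A$ active users. Identify the library, the files, the caches and the transmissions with their spaces of linear forms $G$, $W_n$, $Z_k$ and $X_d$. Normalize dimensions by $B$, so that $\dim G=N$. Decodability means $W_{d_k}\subseteq Z_k+X_d$. Write

$$\dim(P\mid P')=\dim(P+P')-\dim P',\qquad \deg P=\sum_{k\in[A]}\dim(P\cap Z_k).$$

Fix $\varepsilon\in(0,1)$, and set $\kappa_i=i\varepsilon$, $I=\lfloor A/\varepsilon\rfloor+1$, $\Delta=(I+2)^A$ and $\varepsilon'=\varepsilon/(AI)$.

### A. A Filtration of the Library

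For a subspace $S$, let $H_i(S)$ be the largest maximizer of $\deg P-\kappa_i\dim P$ over $P\supseteq S$. The function $\deg$ is supermodular:

$$\deg(P+P')+\deg(P\cap P')\ge\deg P+\deg P' .$$

So if $S\subseteq S'$ and $i\ge i'$, the sum of a maximizer for $(S,i)$ and one for $(S',i')$ is again a maximizer for $(S',i')$. This shows that $H_i(S)$ exists, increases with $S$, and decreases with $i$. Also, $H_0(S)=G$ and $H_I(S)=S$.

Define the energy

$$E(S)=\sum_{k\in[A]}\sum_{i\in[I]}\frac1N\sum_{n\in[N]}\dim\big(W_n\mid Z_k+H_i(S)\big)\in[0,AI].$$

Start from $S=0$. While some subspace of dimension at most $\Delta$ lowers $E$ by more than $\varepsilon'$ when added to $S$, add it. The process stops with $\dim S\le\Delta AI/\varepsilon'$, a bound independent of $N$, $B$ and the field.

Write $H_i=H_i(S)$. Since $H_i(S+\Phi)\supseteq H_i+\Phi$, every $\Phi$ with $\dim\Phi\le\Delta$ satisfies

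$$\frac1N\sum_n\big[\dim(W_n\mid Z_k+H_i)-\dim(W_n\mid Z_k+H_i+\Phi)\big]\le\varepsilon'\qquad(k\in[A],\ i\in[I]). \tag{15}$$

### B. Refining the Filtration for a Demand

Given $d$, put $Y_k=Z_k+W_{d_k}$. For $0\le i<I$, choose $E_{i,k}$ of dimension at most 1, depending only on $d_k$, such that $Y_k\cap H_i=(Z_k\cap H_i)+E_{i,k}$. We build a chain

$$H_{i+1}=\Phi_{i,0}\subseteq\Phi_{i,1}\subseteq\dots\subseteq\Phi_{i,A}\subseteq\Phi_{i,A+1}=H_i .$$

For $k\in[A]$, let $\Phi_{i,k}$ maximize $\deg P-\kappa_{i+2}\dim P$ over $\Phi_{i,k-1}+E_{i,k}\subseteq P\subseteq H_i$. Choose it as a function of $d_1,\dots,d_k$ only. By maximality, for $0\le k\le A$,

$$\deg P-\deg\Phi_{i,k}\le\kappa_{i+2}\dim(P\mid\Phi_{i,k})\qquad\text{whenever }\Phi_{i,k}\subseteq P\subseteq H_i. \tag{16}$$

These subspaces are small. Put $c_k=\dim(\Phi_{i,k}\mid H_{i+1})$. The maximality of $H_{i+1}$ gives $\deg\Phi_{i,k}\le\deg H_{i+1}+\kappa_{i+1}c_k$. Comparing $\Phi_{i,k}$ with $\Phi_{i,k-1}+E_{i,k}$ then gives $\varepsilon c_k\le\kappa_{i+2}(c_{k-1}+1)$. Hence $c_k\le\Delta$ for $k\le A$.

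### C. Counting Useful Dimensions

Consider a step $\Phi'=\Phi_{i,j-1}\subseteq\Phi=\Phi_{i,j}$, with $j\in[A+1]$. For a subspace $P$, write $\operatorname{gr}P=((P\cap\Phi)+\Phi')/\Phi'$. Applying (16) to $(X_d\cap\Phi)+\Phi'$ gives

$$\sum_k\dim(\operatorname{gr}X_d\cap\operatorname{gr}Z_k)\le\kappa_{i+2}\dim\operatorname{gr}X_d .$$

We now replace $Z_k$ by $Y_k$ in this sum. There are three possibilities:

- For $k<j$, nothing changes, because $E_{i,k}\subseteq\Phi'$.
- For $k=j$, the term is at most $\dim\operatorname{gr}X_d$.
- For $k>j$, the term grows by at most $\dim(W_{d_k}\mid Z_k+\Phi')-\dim(W_{d_k}\mid Z_k+\Phi)$.

For fixed $i$ and $k$, these last increases telescope over $j<k$ to

$$\dim(W_{d_k}\mid Z_k+H_{i+1})-\dim(W_{d_k}\mid Z_k+\Phi_{i,k-1}).$$

Draw the demands independently and uniformly. Then $\Phi_{i,k-1}$ is independent of $d_k$, so (15) bounds the mean of this quantity by $\varepsilon'$.

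Decodability gives $\dim(X_d\cap Y_k\mid H_l)\ge\dim(W_{d_k}\mid Z_k+H_l)$ for $l\in[I]$. The left side is at most the sum of $\dim(\operatorname{gr}X_d\cap\operatorname{gr}Y_k)$ over the steps between $H_l$ and $G$. Put

$$r_i=\mathbb E\big[\dim(X_d\mid H_{i+1})-\dim(X_d\mid H_i)\big],$$

so that $\sum_ir_i\le R$. Summing over $k$ and taking expectations gives

$$\sum_{i<l}(\kappa_{i+2}+1)\,r_i+\varepsilon\ \ge\ \sum_k\mathbb E\dim(W_{d_k}\mid Z_k+H_l)\ \ge\ \frac1N\sum_k\dim(G\mid Z_k+H_l). \tag{17}$$

### D. Completing the Proof

Let $n_i=\dim(H_i\mid H_{i+1})$, and define $t_i$ by $t_in_i=\deg H_i-\deg H_{i+1}$, with $t_i=A$ if $n_i=0$. The maximality of $H_i$ gives $\kappa_i\le t_i\le A$. The right side of (17) equals $\sum_{i<l}(A-t_i)n_i/N$.

Abel summation of (17) with the decreasing weights $1/(\kappa_{i+2}+1)\le1$ yields

$$R+\varepsilon\ge\sum_i\frac{n_i}N\cdot\frac{A-t_i}{\kappa_{i+2}+1}\ge\frac1{1+2\varepsilon}\sum_i\frac{n_i}N f(t_i),\qquad f(x)=\frac{A-x}{x+1}.$$

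The weights $n_i/N$ sum to $1-\dim S/N$, and $\sum_it_in_i\le\deg G\le AM$. Place the missing weight at $x=A$, where $f$ vanishes. Since $f$ is convex and decreasing, Jensen's inequality gives

$$R+\varepsilon\ge\frac1{1+2\varepsilon}\,f\Big(t+\frac{A\dim S}{N}\Big).$$

Choosing first $\varepsilon$ small and then $N$ large proves the bound, uniformly in $M$. Lemma 1 provides the matching scheme at integer $t$. ∎
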